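\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fq}{\overline{\mathbb{F}}_q}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Prod}{\operatorname{Prod}}
\newcommand{\Discr}{\operatorname{Discr}_\ast}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The Fitting height of finite groups with a Higman-solvable identity:\\ a short proof and the optimal bound}
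\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite group with a fixed-point-free automorphism that satisfies a Higman-solvable identity $f\in\Z[x]$. Moens proved that, if $|G|$ is coprime to an explicit integer $\inv(f)$, then the number of irreducible factors of $f$ bounds the Fitting height of $G$. We give a short, direct proof with the same integer, by following eigenvalues from one factor of the lower Fitting series to the next. The method also shows that the Fitting height is at most $2$, however many factors $f$ has. This bound is attained.
\end{abstract}

\section{Introduction}

\paragraph{Classic results.} A fixed-point-free automorphism forces a finite group $G$ to be solvable \cite{Rowley}, and its order $n$ controls the Fitting height $h(G)$. When $n$ is prime, $G$ is nilpotent. Higman \cite{Higman} proved this for solvable groups, and Thompson \cite{Thompson} in general. When $n$ is a product of $\Omega$ primes, Berger \cite{Berger} obtained $h(G)\le\Omega$ for $\gcd(|G|,n)=1$. Without coprimeness, Jabara \cite{Jabara} obtained $h(G)\le 7\Omega^2$, improving on Dade \cite{Dade}.

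\paragraph{Polynomial identities.} Moens \cite{MoensNil,Moens} proposed to measure an automorphism $\alpha$ by a polynomial instead of by its order. He calls $f=a_0+a_1x+\cdots+a_dx^d\in\Z[x]$ an \emph{ordered identity} of $\alpha$ if
\[
g^{a_0}\cdot\alpha(g)^{a_1}\cdots\alpha^d(g)^{a_d}=1\qquad\text{for all } g\in G.
\]
Write $\irr(f)$ for the number of non-constant irreducible factors of $f\neq0$, with multiplicity. Moens conjectured that $h(G)\le\irr(f)$ for fixed-point-free $\alpha$, as long as $|G|$ avoids finitely many primes determined by $f$. The irreducible case is treated in \cite{MoensNil,BM}. For arbitrary $f$, Khukhro and Moens \cite{KM} derived a quadratic bound from Hall--Higman type theorems and Berger's theorem.

\paragraph{Main result.} The main theorem of \cite{Moens} establishes the conjectured bound for the \emph{Higman-solvable} polynomials, with the excluded primes given by an integer $\inv(f)\ne0$. Both notions are recalled in Section~\ref{S:poly}.

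\begin{theorem}[{Moens \cite[Theorem 1.7]{Moens}}]\label{T:main}
Suppose that a fixed-point-free automorphism of a finite group $G$ has a Higman-solvable ordered identity $f$, and that $\gcd(|G|,\inv(f))=1$. Then $h(G)\le\irr(f)$.
\end{theorem}

We give a simpler proof of this theorem, and we recover its refinement \cite[Theorem 5.3]{Moens}. A few more lines give a conclusion that appears to be new.

\begin{theorem}\label{T:two}
Under the same hypotheses, $h(G)\le2$.
\end{theorem}

The only earlier proof of Theorem~\ref{T:main} that we know is the original one. It constructs a new identity on the whole nilpotent residual of $G$ and then iterates. The construction takes five successive reductions of a minimal counterexample, an invariant Sylow subgroup, a lifting from Frattini quotients through Lie rings, a calculus of nilpotent polynomial maps, and two resultant lemmas.

We construct no new identity on the group. All that one factor of the lower Fitting series needs from the factor above it is that a suitable power of $\alpha$ is fixed-point-free there. That can be read off from eigenvalues, and the upper factor, being nilpotent, can be used as it stands. The whole proof therefore rests on one statement about two consecutive factors, Proposition~\ref{P:step}, which needs nothing deeper than Maschke's theorem and Schur's lemma. As in \cite{Moens}, we quote Rowley's theorem to know that $G$ is solvable.

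Two computations are inherited. Splitting a polynomial along an orbit of subspaces (Claim~\ref{C:split}) is Higman's device \cite{Higman}, in the form given to it by Moens. Multiplying eigenvalues along the lower central series (Claim~\ref{C:mult}) is standard and also occurs in \cite[Proposition 4.6]{Moens}. Claim~\ref{C:move} replaces the minimal counterexample. It combines two classical facts, both proved below in the form needed: an abelian nilpotent residual has no central chief factors, and a fixed-point-free automorphism moves every non-trivial irreducible representation. Finally, the invariant $\Prod(f)$ was introduced in \cite{MoensNil,BM} to control products of roots in bounds for the nilpotency class. Applying it to the Fitting height removes the need for resultants and leads to Theorem~\ref{T:two}.

\paragraph{Overview.} Section~\ref{S:prelim} fixes notation. Section~\ref{S:poly} recalls the definitions and describes the roots of a Higman-solvable polynomial. Section~\ref{S:step} contains the group theory. The theorems are deduced in Section~\ref{S:proof}, and Section~\ref{S:ex} shows that the bound $2$ is attained.

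\section{Preliminaries}\label{S:prelim}

\begin{theorem}[Rowley \cite{Rowley}]\label{T:Rowley}
Every finite group with a fixed-point-free automorphism is solvable.
\end{theorem}

We write $\gamma_k(G)$ for the terms of the lower central series of a finite group $G$, and $\gamma_\infty(G)$ for their intersection. The lower Fitting series is given by $G_0:=G$ and $G_{s+1}:=\gamma_\infty(G_s)$. For solvable $G$, the height $h(G)$ is the least $s$ for which $G_s/G_{s+1}$ is trivial. Following \cite{Moens}, we call $f$ an \emph{abelian identity} of $\alpha$ if $f(\alpha)$ annihilates every characteristic abelian section of $G$. Ordered identities have this property.

\begin{definition}
Let $\alpha$ be an automorphism of a finite nilpotent group $S$, and let $q$ be a prime. The \emph{$q$-eigenvalues} of $\alpha$ on $S$ are its eigenvalues on the vector spaces
\[
V_k(S):=\bigl(\gamma_k(S)/\gamma_{k+1}(S)\bigr)\otimes_\Z\Fq\qquad(k\ge1).
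\]
There is at least one $q$-eigenvalue exactly when $q$ divides $|S|$.
\end{definition}

\begin{lemma}\label{L:fpf}
Let $\alpha$ be an automorphism of a finite group $S$.
\begin{enumerate}[\rm (a)]
\item If $\alpha$ is fixed-point-free, then it is fixed-point-free on every $\alpha$-invariant section.
\item If $S$ is nilpotent and, for every prime $q$, no $q$-eigenvalue $z$ of $\alpha$ satisfies $z^m=1$, then $\alpha^m$ is fixed-point-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Being fixed-point-free means that $g\mapsto g^{-1}\alpha(g)$ is injective, or equivalently surjective. Injectivity passes to subgroups and surjectivity to quotients.

(b) On each lower central factor, $\alpha^m-1$ is surjective modulo every prime. It is therefore surjective, and so injective.
\end{proof}

\section{Higman-solvable polynomials and their roots}\label{S:poly}

\subsection{The invariants $\len(f)$ and $\inv(f)$}

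The definitions in this subsection are those of \cite[Section 3]{Moens}. A polynomial is \emph{powerful} if it lies in $\Z[x^n]$ for some $n\ge2$. A divisor $a$ of $b$ in $\Z[x]$ is \emph{closed} if it is coprime to $b/a$ and
\begin{enumerate}[\rm (i)]
\item it is a multiple of each powerful divisor of $b$,
\item it vanishes at each root of $b$ that is a product of two roots of $a$.
\end{enumerate}

\begin{definition}[$\Delta(f)$, $\len(f)$]
Write a non-constant $f\in\Z[x]$ as $\overline f(x^{\|f\|})$ with $\|f\|$ as large as possible, and let $\Delta(f)$ be the greatest common divisor of the closed divisors of $\overline f$. A polynomial $f$ is \emph{Higman-solvable} if $f(0)f(1)\ne0$ and some iterate $\Delta^l(f)$ is constant. The least such $l\geq 0$ is $\len(f)$.
\end{definition}

As a divisor of $\overline f$, the polynomial $\Delta(f)$ clearly inherits (i) and (ii). For a polynomial $g$, let $g_{n,r}$ be the sum of its terms of degree congruent to $r$ modulo $n$.

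\begin{definition}[$\rho_1(f)$, $\Prod(f)$]
Let $f$ have degree $d\geq1$ and leading coefficient $\lc(f)$, with $f(0)\ne0$. Then $\rho_1(f)$ is the least positive integer such that
\begin{equation}\label{E:rho}
\rho_1(f)\,\Delta(f)\in \overline f_{n,0}\,\Z[x]+\cdots+\overline f_{n,n-1}\,\Z[x]\qquad\text{for all }n\ge2.
\end{equation}
Further, $\Prod(f)$ is the non-zero integer $\lc(f)^{2d^3}\prod f(\lambda\mu)$, where the product runs over the pairs $(\lambda,\mu)$ of complex roots of $f$ with $f(\lambda\mu)\ne0$; see \cite[Definition 3.1.5 and Proposition 3.1.7]{BM}.
\end{definition}

To see that $\rho_1(f)$ exists, note that only finitely many ideals occur in \eqref{E:rho}. Over $\Q$, each is generated by a polynomial in $x^n$ that divides $\overline f$, and hence divides $\Delta(f)$ by (i).

\begin{definition}[$\inv(f)$]
Let $f$ be Higman-solvable. If $f$ is constant, then $\inv(f):=f$. Otherwise,
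\[
\inv(f):=f(1)\cdot\lc(f)\cdot\Prod(f)\cdot\rho_1(f)\cdot\rho_2(f)\cdot\rho_3(f)\cdot\Discr(f)\cdot\inv(\Delta(f)).
\]
Here $\rho_2(f)$, $\rho_3(f)$ and $\Discr(f)$ are non-zero integers whose values play no part in our bounds for the Fitting height.
\end{definition}

\subsection{A chain of root sets}

\emph{From here through Theorem~\ref{T:two2}, we fix a Higman-solvable $f$ with $l:=\len(f)\ge1$.} Put
\[
f_i:=\Delta^i(f),\qquad m_i:=\|f_0\|\cdots\|f_{i-1}\|,\qquad D_i(x):=f_i(x^{m_i})\qquad(0\le i\le l).
\]
Then $D_0=f$ and $D_l$ is constant. For $i<l$ we have
\begin{equation}\label{E:chain}
D_i(x)=\overline{f_i}(x^{m_{i+1}})\qquad\text{and}\qquad D_{i+1}(x)=\Delta(f_i)(x^{m_{i+1}}),
\end{equation}
so $D_{i+1}$ divides $D_i$. The degree drops at each step. Otherwise $f_{i+1}=\pm\overline{f_i}$, because the content of $\overline{f_i}$ is a powerful divisor, and $\Delta$ would fix the non-constant polynomial $f_{i+1}$ up to sign. Hence
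\begin{equation}\label{E:len}
\len(f)\le\irr(f).
\end{equation}

Call a prime $q$ \emph{good} if it does not divide
\[
f(1)\cdot\lc(f)\cdot\Prod(f)\cdot\rho_1(f_0)\cdots\rho_1(f_{l-1}).
\]
This integer divides $\inv(f)$. For a good prime $q$, let $X_i$ and $Z_i=Z_i(q)$ be the sets of roots of $D_i$ in $\CC$ and in $\Fq$. The ring $\Z[1/\lc(f)][X_0]$ is integral over $\Z[1/\lc(f)]$, so it has a homomorphism $\lambda\mapsto\tilde\lambda$ to $\Fq$. Splitting $D_i$ into linear factors shows that this maps $X_i$ onto $Z_i$.

\begin{lemma}\label{L:roots}
Let $q$ be a good prime.
\begin{enumerate}[\rm (a)]
\item The set $Z_l$ is empty. For $i<l$, no $z\in Z_i$ satisfies $z^{m_{i+1}}=1$.
\item If $\lambda,\mu\in X_0$ and $\tilde\lambda\tilde\mu\in Z_0$, then $\lambda\mu\in X_0$.
\item For all $i$, we have $(Z_i\cdot Z_i)\cap Z_0\subseteq Z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $D_i(1)$ divides $f(1)$ and so is non-zero in $\Fq$. Now $D_l$ is constant, and for $i<l$ the equation $z^{m_{i+1}}=1$ gives $D_i(z)=D_i(1)$ by \eqref{E:chain}.

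(b) Otherwise $f(\lambda\mu)$ is a factor of $\Prod(f)$ that maps to $0$ in $\Fq$.

(c) Let $\lambda,\mu\in X_i$ with $\tilde\lambda\tilde\mu\in Z_0$. Then $\lambda\mu\in X_0$ by (b). Property (ii) and \eqref{E:chain} give $(X_{t+1}\cdot X_{t+1})\cap X_t\subseteq X_{t+1}$ for $t<l$. So $\lambda\mu$ lies in $X_1,\ldots,X_i$ in turn.
\end{proof}

\section{A step from $G_{s-1}/G_s$ to $G_s/G_{s+1}$}\label{S:step}

\begin{proposition}\label{P:step}
Let $f$ be an abelian identity of an automorphism $\alpha$ of a finite group $G$. Let $q$ be a good prime, $s\ge1$ and $1\le i\le l$. If $\alpha^{m_i}$ is fixed-point-free on $G_{s-1}/G_s$, then all $q$-eigenvalues of $\alpha$ on $G_s/G_{s+1}$ lie in $Z_i$.
\end{proposition}

Abbreviate $V_k:=V_k(G_s/G_{s+1})$. By hypothesis, $f(\alpha)$ annihilates these spaces. Write the nilpotent group $G_{s-1}/G_s$ as $P\times Q$, where $Q$ is its Sylow $q$-subgroup. It acts by conjugation on $V_1=(G_s/[G_s,G_s])\otimes\Fq$, and $\alpha(u\cdot v)=\alpha(u)\cdot\alpha(v)$ for $u\in P\times Q$ and $v\in V_1$. By Maschke's theorem, $V_1$ is the direct sum of its non-zero homogeneous components under $P$. These components are $Q$-invariant, and $\alpha$ permutes them.

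\begin{claim}\label{C:move}
No component $W$ is mapped to itself by $\alpha^{m_i}$.
\end{claim}

\begin{proof}
Since $[G_s,G_{s-1}]=G_s$, the group $P\times Q$ acts non-trivially on every non-zero quotient module of $V_1$. One such quotient is $W/[W,Q]$, because $Q$ is a $q$-group acting in characteristic $q$. So $P$ acts non-trivially on $W$, and the nilpotent group $P/C_P(W)$ has a central element $u\ne1$. As $W$ is homogeneous, Schur's lemma shows that $u$ acts on it as a scalar. If $\alpha^{m_i}$ preserved $W$, then it would act on $P/C_P(W)$, and it would fix $u$ because it commutes with scalars. This contradicts Lemma~\ref{L:fpf}(a).
\end{proof}

\begin{claim}\label{C:split}
The operator $D_i(\alpha)$ annihilates $V_1$.
\end{claim}

\begin{proof}
We know that $D_0(\alpha)V_1=0$. Suppose that $D_t(\alpha)V_1=0$ for some $t<i$, and put $\beta:=\alpha^{m_{t+1}}$ and $g:=\overline{f_t}$. Let $W$ be a component and let $n$ be the length of its $\beta$-orbit. Since $m_{t+1}$ divides $m_i$, Claim~\ref{C:move} gives $n\ge2$. For $w\in W$, we have
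\[
0=D_t(\alpha)w=g_{n,0}(\beta)w+\cdots+g_{n,n-1}(\beta)w.
\]
The summands lie in the distinct components $W,\beta W,\ldots,\beta^{n-1}W$, so all of them vanish. By \eqref{E:rho} and \eqref{E:chain}, it follows that $\rho_1(f_t)D_{t+1}(\alpha)w=0$. As $q$ is good, $D_{t+1}(\alpha)V_1=0$.
\end{proof}

\begin{claim}\label{C:mult}
For every $k$, the eigenvalues of $\alpha$ on $V_k$ lie in $Z_i$.
\end{claim}

\begin{proof}
Claim~\ref{C:split} gives the case $k=1$. Commutation induces an $\alpha$-equivariant surjection $V_k\otimes V_1\to V_{k+1}$, so by induction the eigenvalues on $V_{k+1}$ lie in $Z_i\cdot Z_i$. They also lie in $Z_0$, and Lemma~\ref{L:roots}(c) applies. This proves the claim and the proposition.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

\begin{theorem}\label{T:len}
Let $f$ be an abelian identity of an automorphism $\alpha$ of a finite solvable group $G$. If all prime divisors of $|G|$ are good, then $h(G)\le\len(f)$.
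\end{theorem}

\begin{proof}
We show for $0\le i\le l$ that, for every prime $q$ dividing $|G|$, the $q$-eigenvalues of $\alpha$ on $G_i/G_{i+1}$ lie in $Z_i(q)$. For $i=0$ this holds because $f$ is an abelian identity. If it holds for some $i<l$, then $\alpha^{m_{i+1}}$ is fixed-point-free on $G_i/G_{i+1}$ by Lemmas \ref{L:roots}(a) and \ref{L:fpf}(b). Proposition~\ref{P:step} then gives the statement for $i+1$. Since every $Z_l(q)$ is empty, $G_l/G_{l+1}$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The group is solvable by Theorem~\ref{T:Rowley}. If $f$ is constant, then $G/[G,G]$ is annihilated by an integer coprime to its order, so $G=1$. Otherwise, combine Theorem~\ref{T:len} with \eqref{E:len}.
\end{proof}

This completes the proof of Moens' theorem. We next show that two applications of Proposition~\ref{P:step} always suffice, which yields Theorem~\ref{T:two} in the same way.

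\begin{theorem}\label{T:two2}
Under the hypotheses of Theorem~\ref{T:len}, we have $h(G)\le2$.
\end{theorem}

\begin{proof}
Let $j\ge1$ be the least index such that $X_j$ contains no root of unity. Then $j\le l$, since $X_l$ is empty. Let $q$ be any good prime.

\emph{No $z\in Z_0$ satisfies $z^{m_j}=1$.} For $j=1$, this is Lemma~\ref{L:roots}(a). For $j>1$, the set $X_{j-1}$ contains a root of unity $\zeta$ together with its complex conjugate $\zeta^{-1}$. Suppose that $z\in Z_0$ and $z^{m_j}=1$. Since $D_{j-1}\in\Z[x^{m_j}]$, we have $z\tilde\zeta\in Z_{j-1}$. Then $z=(z\tilde\zeta)\cdot\tilde\zeta^{-1}$ lies in $Z_{j-1}$ by Lemma~\ref{L:roots}(c), contrary to Lemma~\ref{L:roots}(a).

\emph{No $z\in Z_j$ satisfies $z^{m_l}=1$.} Suppose that $z=\tilde\lambda$ does, where $\lambda\in X_j$, and pick $\nu\in X_{l-1}$. Since $D_{l-1}\in\Z[x^{m_l}]$, we have $z^t\tilde\nu\in Z_{l-1}\subseteq Z_0$ for all $t\ge0$. Induction on $t$ with Lemma~\ref{L:roots}(b) gives $\lambda^t\nu\in X_0$ for all $t$. As $X_0$ is a finite subset of $\CC^\times$, the number $\lambda$ is a root of unity, contrary to the choice of $j$.

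We now use Lemma~\ref{L:fpf}(b) and Proposition~\ref{P:step} twice. By the first statement, $\alpha^{m_j}$ is fixed-point-free on $G_0/G_1$, so the $q$-eigenvalues on $G_1/G_2$ lie in $Z_j(q)$. By the second, $\alpha^{m_l}$ is fixed-point-free on $G_1/G_2$, so the $q$-eigenvalues on $G_2/G_3$ lie in the empty set $Z_l(q)$. Hence $G_2/G_3$ is trivial.
\end{proof}

The detailed form \cite[Theorem 5.3]{Moens} follows by the same deductions as there, with $\len(f)$ improved to $\min\{2,\len(f)\}$. It allows $f=\sum a_ix^i$ to be any \emph{identity} of $\alpha$. This means that some fixed word in $g,\alpha(g),\alpha^2(g),\ldots$, with exponent sum $a_i$ in $\alpha^i(g)$, is trivial for all $g\in G$.

\begin{corollary}\label{C:Hall}
Suppose that a fixed-point-free automorphism $\alpha$ of a finite group $G$ has a Higman-solvable identity $f$. Then $G=AB$ for subgroups $A$ and $B$ such that $|A|$ is coprime to $\inv(f)$, $|B|$ divides a power of $\inv(f)$, and $h(A)\le\min\{2,\len(f)\}$.
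\end{corollary}

\begin{proof}
Let $\pi$ be the set of prime divisors of $\inv(f)$. The solvable group $G$ has a Hall $\pi$-subgroup $B$ and a Hall $\pi'$-subgroup $C$, and $\alpha(C)=g^{-1}Cg$ for some $g$. Write $g=y^{-1}\alpha(y)$. Then $A:=yCy^{-1}$ is $\alpha$-invariant, $G=AB$, and $f$ is an abelian identity of $\alpha$ on $A$. If $f$ is constant, then $A=1$ as before. Otherwise, Theorems \ref{T:len} and \ref{T:two2} apply to $A$.
\end{proof}

\begin{remark}
Part (b) of \cite[Theorem 5.3]{Moens} combines the bound on $h(A)$ with the following earlier results on Lie rings (\cite[Theorem 3.14]{MoensAF} and \cite[Theorems 4.2.2 and 4.3.1]{MoensNil}, as quoted in \cite[Section 2]{Moens}). Assume that the root set $X$ of $f$ has no subset $\{b,a,ab,ab^2,\ldots\}$. Then the Lie rings graded by $\overline\Q^\times$ with support in $X$ are nilpotent, and their largest class $\operatorname{H}(X)$ is at most $|X|^{2^{|X|}}$. Moreover, a finite Lie ring embeds in one of them if its order is coprime to $\Discr(f)\Prod(f)$ and it has an automorphism annihilated by $f$. Applied to the Lie rings of the nilpotent factors $A_s/A_{s+1}$ in Corollary~\ref{C:Hall}, these results bound the derived length of $A$ by $\min\{2,\len(f)\}\cdot\operatorname{H}(X)$.
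\end{remark}

\section{Examples}\label{S:ex}

\begin{example}
The polynomial $f:=(1+x)(1+x^2+x^6)$ is Higman-solvable with $\len(f)=\irr(f)=2$, and some group of Fitting height $2$ satisfies the hypotheses of Theorem~\ref{T:main} for this $f$.
\end{example}

\begin{proof}
A root of the irreducible cubic $1+y+y^3$ has norm $-1$, so it is not a square in the field it generates. Hence $1+x^2+x^6$ is irreducible. The cubic shares no root with its reciprocal $1+y^2+y^3$, so $-1$ is not a product of two roots of $1+x^2+x^6$. Therefore $\Delta(f)=1+x^2+x^6$ and $\Delta^2(f)=1$.

Choose distinct primes $p$ and $q$ not dividing $\inv(f)$. Both exceed $3$, since $f(1)=6$. Let $E$ be a finite field of characteristic $q$ containing an element $\omega$ of order $p$ and a root $\theta$ of the cubic. Put
\[
u:=\begin{pmatrix}\omega&0\\0&\omega^{-1}\end{pmatrix},\qquad
T:=\begin{pmatrix}0&\theta\\1&0\end{pmatrix},\qquad
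G:=E^2\rtimes\langle u\rangle .
\]
Then $h(G)=2$. Conjugation by $T$ is an automorphism $\alpha$ of $G$ that inverts $u$, and $\alpha^2$ acts on $E^2$ as the scalar $\theta$. For every $g\in G$, the element $v:=g\,\alpha(g)$ lies in $E^2$, and
\[
g\,\alpha(g)\,\alpha^2(g)\,\alpha^3(g)\,\alpha^6(g)\,\alpha^7(g)=v\,\alpha^2(v)\,\alpha^6(v)
\]
is the vector $(1+\theta+\theta^3)v=0$. So $f$ is an ordered identity of $\alpha$. A fixed point $g$ satisfies $g^6=1$ and is therefore trivial.
\end{proof}

\begin{example}
For $f:=(x^4-5)(x^2-2)(x+1)$, we have $D_1=(x^4-5)(x^2-2)$, $D_2=x^4-5$, $D_3=1$ and $(m_1,m_2,m_3)=(1,2,4)$. Theorem~\ref{T:main} gives $h(G)\le3$. Moens remarks in \cite[Example 6.2]{Moens} that, for this polynomial, a further argument makes the group abelian-by-nilpotent. Theorem~\ref{T:two2} explains the drop in height: here $j=1$, and $\alpha^4$ is already fixed-point-free on $G_1/G_2$.
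\end{example}

\end{document}
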